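\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bO}{\mathbf b\Omega}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Bekoll\'e--Bonami estimates without dyadic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huo, Wagner and Wick obtained a sharp weighted $L^p$ bound for the Bergman projection on strictly pseudoconvex domains, on pseudoconvex domains of finite type in $\mathbb C^2$, and on convex or decoupled domains of finite type. We give a short proof of their theorem that needs no dyadic decomposition of the domain or of its boundary. It uses a packing of tents at each scale, an elementary maximal inequality, and the inequality between arithmetic and geometric means. All exponents are treated at once, and the implied constant does not depend on $p$.

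\medskip
\noindent{\bf AMS Classification Numbers}: 32A25, 32A36, 42B25
\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $\Omega\subset\mathbb C^n$, write $dV$ for Lebesgue measure and $K_\Omega$ for the Bergman kernel. This note concerns the Bergman projection and its positive majorant,
\[
Pf(z)=\int_\Omega K_\Omega(z;\bar w)f(w)\,dV(w),\qquad
P^+f(z)=\int_\Omega |K_\Omega(z;\bar w)|f(w)\,dV(w).
\]
A weight is a locally integrable function $\sigma$ that is positive almost everywhere. We put $\sigma(S)=\int_S\sigma\,dV$ and $\avg{\sigma}_S=\sigma(S)/V(S)$. On the unit ball $\mathbb B_n$, the weights for which these operators are bounded were found in \cite{BB78,Bekolle}.

\begin{thm}[Bekoll\'e--Bonami]
Let $1<p<\infty$. Each of $P$ and $P^+$ is bounded on $L^p(\mathbb B_n,\sigma)$ exactly when $\avg{\sigma}_S\avg{\sigma^{-1/(p-1)}}_S^{p-1}$ stays bounded as $S$ ranges over the Carleson tents.
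\end{thm}

Pott and Reguera \cite{PR} determined the optimal dependence of the norm on this quantity in the half-plane, and Sehba \cite{Sehba} removed extrapolation from their proof. The ball was treated by Rahm, Tchoundja and Wick \cite{RTW}, and convex domains of finite type by Gan, Hu and Khan \cite{GHK}. Huo, Wagner and Wick proved a qualitative theorem \cite{HWW1} and a sharp quantitative one \cite{HWW} for smooth, bounded, pseudoconvex domains that are
\begin{enumerate}[label=(\Roman*)]
\item of finite type in $\mathbb C^2$,
\item strictly pseudoconvex,
\item convex and of finite type, or
\item decoupled and of finite type.
\end{enumerate}

From now on $\Omega$ is such a domain. The tents $B^\#(x,\delta)$ and the small constant $\epsilon_0$ are those of \cite{HWW}, and are recalled in Sections 2 and 3. Constants implied by $\lesssim$ and $\approx$ depend only on $\Omega$ and on these fixed geometric data. They never depend on an exponent or a weight.

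Our purpose is to give a simpler proof of the main theorem of \cite{HWW}.

\begin{thm}\label{t:main}
Let $1<p<\infty$ and $p'=p/(p-1)$. For a weight $\sigma$ on $\Omega$, put $\nu=\sigma^{-1/(p-1)}$ and
\[
\mathcal B=\sup_{x\in\bO,\ 0<\delta<\epsilon_0}\avg{\sigma}_{B^\#(x,\delta)}\avg{\nu}_{B^\#(x,\delta)}^{p-1}.
\]
Then
\begin{equation}\label{e:main}
\|P\|_{L^p(\Omega,\sigma)}\le\|P^+\|_{L^p(\Omega,\sigma)}\lesssim[\sigma]_p:=
\big(\avg{\sigma}_\Omega\avg{\nu}_\Omega^{p-1}\big)^{1/p}+pp'\,\mathcal B^{\max\{1,\frac1{p-1}\}}.
\end{equation}
\end{thm}

The earlier quantitative proofs dominate $P^+$ by dyadic operators, as does the more recent work \cite{CNSW} on weak-type bounds. On the domains (I)--(IV) this requires the adjacent dyadic systems of Hyt\"onen and Kairema \cite{HK}. In \cite{HWW} these are lifted to trees of tents, the domain is cut into ``kubes'', and the hypothesis on $\sigma$ is transferred to the new tents. The estimate is then proved for $p\ge2$ and dualized.

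The proof below has none of these steps. At each scale we pick a maximal disjoint family of the original tents, with no relation imposed between different scales. Fixed dilates of these tents majorize the kernel, and they carry a maximal operator that is bounded for every weight. The weighted estimate then follows by taking a geometric mean over each tent. This also makes \eqref{e:main} uniform in $p$; see Remark \ref{r:p}. The only substantial results we quote are Theorems \ref{t:mcneal}, \ref{t:box} and \ref{t:kernel}. They are the classical unweighted facts about the boundary geometry and the size of $K_\Omega$ on which \cite{HWW} also rests.

Several ideas are borrowed. Bounding a positive bilinear form by two weighted maximal functions is the method of Cruz-Uribe, Martell and P\'erez \cite{CMP} and Moen \cite{Moen}, which is used in \cite{HWW} as well. Geometric means were applied to dyadic sums by Hyt\"onen and P\'erez \cite{HP} and by Lerner and Moen \cite{LM}. Our last step is a direct, non-dyadic version of the testing estimate behind \cite[Theorem 1.2]{LM}. Enlarging the set in the denominator of a maximal operator is a device of Nazarov, Treil and Volberg \cite{NTV}. The packing argument is standard \cite{CW}, and Lemma \ref{l:carleman} adapts P\'olya's proof of Carleman's inequality \cite[Chapter IX]{HLP}.

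Section 2 recalls the non-isotropic geometry. Section 3 selects the tents and proves two inequalities for them. Section 4 majorizes the kernel, and Section 5 proves Theorem \ref{t:main}. Section 6 contains some remarks.

\section{Non-isotropic distances near the boundary}

This section contains only known material. Throughout, points are close to $\bO$ and radii are small. Let $m$ be the maximal type of a boundary point, $\mu$ the surface measure, and $h(z)=\operatorname{dist}(z,\bO)$. For a fixed small $\epsilon_0>0$, each $z\in\Omega$ with $h(z)<\epsilon_0$ has a unique nearest boundary point $\pi(z)$. The map $(\pi,h)$ identifies this collar with $\bO\times(0,\epsilon_0)$, and in these coordinates
\begin{equation}\label{e:collar}
dV\approx d\mu\,dh.
\end{equation}

\subsection{Polydiscs}
Near a given boundary point, McNeal attaches to $z\in\overline\Omega$ and $\varepsilon>0$ a polydisc $D(z,\varepsilon)$ in adapted holomorphic coordinates centered at $z$. Its radii are $\tau_1(z,\varepsilon)=\varepsilon$ and, for $j\ge2$, numbers $\tau_j(z,\varepsilon)$ with $\varepsilon^{1/2}\lesssim\tau_j(z,\varepsilon)\lesssim\varepsilon^{1/m}$. The defining function used in the construction varies by $O(\varepsilon)$ on $D(z,\varepsilon)$.

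\begin{thm}[\cite{McSIO,Mc03}]\label{t:mcneal}
A neighborhood of $\bO$ in $\overline\Omega$ carries a quasi-metric $\Delta(z,w)$ that is locally comparable to $\inf\{\varepsilon:w\in D(z,\varepsilon)\}$. Its balls $E(z,\varepsilon)=\{w\in\Omega:\Delta(z,w)<\varepsilon\}$ satisfy
\begin{equation}\label{e:doubling}
V(E(z,2\varepsilon))\approx V(E(z,\varepsilon))\approx\prod_{j=1}^n\tau_j(z,\varepsilon)^2.
\end{equation}
\end{thm}

In terms of $\Delta$, the bounds on the radii and on the defining function give
\begin{equation}\label{e:Delta}
|z-w|^m\lesssim\Delta(z,w)\lesssim|z-w|,\qquad h(z)\lesssim\Delta(x,z)\quad\text{for }x\in\bO.
\end{equation}

\subsection{Balls on the boundary}
Following \cite{HWW}, we use a quasi-metric $d$ on $\bO$ and a height $\Lambda(x,\delta)$ chosen according to the class of $\Omega$.

In cases (III) and (IV), $d$ is the restriction of $\Delta$ and $\Lambda(x,\delta)=\delta$. In cases (I) and (II), $d$ is the Carnot--Carath\'eodory distance of the complex tangent bundle. In case (II), $\Lambda(x,\delta)=\delta^2$. In case (I), $\Lambda(x,\delta)=\sum_{j=2}^m\Lambda_j(x)\delta^j$ is the Nagel--Stein--Wainger polynomial. Here $\Lambda_j(x)$ is the $\ell^2$ norm of the transverse components at $x$ of the commutators of length $j$ of two real vector fields spanning the complex tangent bundle.

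In every case $\Lambda(x,\cdot)$ is a polynomial of degree at most $m$, with nonnegative coefficients and no constant term, and $\Lambda(x,1)\approx1$. Hence, for $\lambda\ge1$ and $\delta\le1$,
\begin{equation}\label{e:Lambda}
\lambda\Lambda(x,\delta)\le\Lambda(x,\lambda\delta)\le\lambda^m\Lambda(x,\delta),\qquad
\delta^m\lesssim\Lambda(x,\delta)\lesssim\delta.
\end{equation}
Write $B(x,\delta)=\{y\in\bO:d(x,y)<\delta\}$. The next statement is trivial in cases (III) and (IV). In the other two it is the ball--box theorem; see \cite{NSW81,NSW,NRSW} for (I) and \cite{NSW,BaloghBonk} for (II).

\begin{thm}\label{t:box}
For nearby $x,y\in\bO$ one has $\Delta(x,y)\approx\Lambda(x,d(x,y))$. If $y\in B(x,\delta)$, then $\Lambda(y,\delta)\approx\Lambda(x,\delta)$.
\end{thm}

\section{Tents in $\Omega$}

\subsection{Tents and their covering properties}

\begin{de}
For $x\in\bO$ and small $\delta>0$, the tent with center $x$ and radius $\delta$ is
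\[
B^\#(x,\delta)=\{z\in\Omega:\ \pi(z)\in B(x,\delta),\ h(z)\le\Lambda(\pi(z),\delta)\}.
\]
\end{de}

We only use radii up to the constant $\delta_0$ of the next lemma, so the convention adopted for larger tents is immaterial.

\begin{lem}\label{l:tents}
There are constants $A\ge2$, $c,C>0$ and $\delta_0\in(0,\epsilon_0)$ such that the following hold for $x,y\in\bO$ and $0<s,t\le\delta_0$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $B^\#(x,s)$ meets $B^\#(y,t)$ and $s\le t$, then $B^\#(x,s)\subseteq B^\#(y,At)$.
\item $E(x,c\Lambda(x,t))\subseteq B^\#(x,t)\subseteq E(x,C\Lambda(x,t))$.
\item If $B^\#(x,s)$ meets $B^\#(y,t)$ and $s\le A^3t$, then $V(B^\#(x,s))\lesssim V(B^\#(y,t))$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove each statement for all sufficiently small radii, and then fix $\delta_0$.

(1) The bases meet, so $B(x,s)\subseteq B(y,At)$ by the quasi-triangle inequality. The height over each boundary point increases with the radius.

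(2) Let $z\in\Omega$ be near $x$, and let $\xi=\pi(z)$. By \eqref{e:Delta}, $\Delta(\xi,z)\lesssim h(z)\lesssim\Delta(x,z)$. The quasi-triangle inequality and Theorem \ref{t:box} therefore give
\[
\Delta(x,z)\approx\Delta(x,\xi)+h(z)\approx\Lambda(x,d(x,\xi))+h(z).
\]
If $z\in B^\#(x,t)$, the right side is at most $\Lambda(x,t)+\Lambda(\xi,t)\lesssim\Lambda(x,t)$. Conversely, let $\Delta(x,z)<c\Lambda(x,t)$. For small $c$ the display forces $d(x,\xi)<t$. It then gives $h(z)\lesssim c\Lambda(\xi,t)$, so $z\in B^\#(x,t)$ if $c$ is small enough.

(3) By (1), $B^\#(x,s)\subseteq B^\#(y,A^4t)$. By (2), \eqref{e:Lambda} and \eqref{e:doubling}, the volume of the last tent is comparable to that of $B^\#(y,t)$.
\end{proof}

Put $\delta_k=A^{-k}\delta_0$. For each $k\ge2$ choose a maximal set $X_k\subset\bO$ such that the tents $B^\#(x,\delta_{k+1})$, $x\in X_k$, are pairwise disjoint. This set is finite, since by Lemma \ref{l:tents}(2) and \eqref{e:Delta} the tents of a fixed radius have volume bounded below. For $x\in X_k$ we call
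\[
T=B^\#(x,\delta_k)\qquad\text{and}\qquad T^*=B^\#(x,\delta_{k-1})
\]
a \emph{tent of generation $k$} and its \emph{enlargement}. Let $\mathcal T$ be the family of all these tents $T$, indexed by the pairs $(k,x)$.

\begin{lem}\label{l:cover}
The family $\mathcal T$ has the following properties.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Each tent $S=B^\#(y,t)$ with $t\le\delta_3$ lies in some $T\in\mathcal T$ with $V(T^*)\lesssim V(S)$.
\item No point lies in more than $L$ enlargements of one generation, where $1\le L\lesssim1$.
\item If $T,R\in\mathcal T$ meet and $R$ is of an earlier generation than $T$, then $T^*\subseteq R^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The inclusions below come from Lemma \ref{l:tents}(1), and the volume bounds from Lemma \ref{l:tents}(3).

(1) Take $k\ge2$ with $\delta_{k+2}<t\le\delta_{k+1}$. By maximality, $B^\#(y,\delta_{k+1})$ meets $B^\#(x,\delta_{k+1})$ for some $x\in X_k$. Then $S\subseteq T=B^\#(x,\delta_k)$, and the radius of $T^*$ is less than $A^3t$.

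(2) Suppose that the tents $B^\#(x,\delta_{k-1})$, $x\in Y\subseteq X_k$, share a point, and fix $y\in Y$. The disjoint tents $B^\#(x,\delta_{k+1})$, $x\in Y$, lie in $B^\#(y,\delta_{k-2})$, and each occupies at least a fixed fraction of its volume. So $\#Y\lesssim1$.

(3) The tent $T^*$ meets $R$, and its radius is at most that of $R$.
\end{proof}

\subsection{A weighted maximal operator}
For an integrable weight $\omega$, define
\[
\mathcal M_\omega f(z)=\sup_{T\in\mathcal T}\frac{1_{T^*}(z)}{\omega(T^*)}\int_T|f|\,\omega\,dV.
\]
The integral is taken over $T$ and not over $T^*$. This is what allows us to do without nested sets.

\begin{lem}\label{l:max}
For $1<q<\infty$ one has $\|\mathcal M_\omega f\|_{L^q(\Omega,\omega)}\le2Lq'\|f\|_{L^q(\Omega,\omega)}$.
\end{lem}

\begin{proof}
Let $f\ge0$ and $\lambda>0$. Let $\mathcal E$ consist of the $T\in\mathcal T$ with $\int_Tf\omega\,dV>\lambda\,\omega(T^*)$. Let $\mathcal E_0$ consist of the members of $\mathcal E$ that meet no member of $\mathcal E$ of an earlier generation. Applying Lemma \ref{l:cover}(3) finitely many times, we find for each $T\in\mathcal E$ some $R\in\mathcal E_0$ with $T^*\subseteq R^*$. The members of $\mathcal E_0$ that contain a given point all have the same generation, so there are at most $L$ of them. Hence
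\[
\omega(\{\mathcal M_\omega f>\lambda\})\le\sum_{R\in\mathcal E_0}\omega(R^*)
\le\frac1\lambda\sum_{R\in\mathcal E_0}\int_Rf\omega\,dV\le\frac L\lambda\int_\Omega f\omega\,dV.
\]
Since $\mathcal M_\omega f\le\mathcal M_\omega(f1_{\{f>\lambda/2\}})+\lambda/2$, it follows that
\[
\int_\Omega(\mathcal M_\omega f)^q\omega\,dV
\le2Lq\int_0^\infty\lambda^{q-2}\int_{\{f>\lambda/2\}}f\omega\,dV\,d\lambda
=2^qLq'\int_\Omega f^q\omega\,dV.
\]
Finally, $(Lq')^{1/q}\le Lq'$.
\end{proof}

\subsection{Carleman's inequality for tents}
The geometric mean of an integrable function $u\ge0$ over a tent $S$ is
\[
G_S(u)=\exp\Big(\frac1{V(S)}\int_S\log u\,dV\Big)\in[0,\infty).
\]
It is monotone and multiplicative in $u$, and $G_S(u)\le\avg{u}_S$ by Jensen's inequality.

\begin{lem}\label{l:carleman}
For every integrable $u\ge0$,
\[
\sum_{T\in\mathcal T}V(T^*)\,G_{T^*}(u)\lesssim\int_\Omega u\,dV.
\]
\end{lem}

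\begin{proof}
For $T^*=B^\#(x,\delta)$, let $\phi_T(z)=h(z)/\Lambda(\pi(z),\delta)$ on $T^*$ and $\phi_T=0$ elsewhere. Thus $\phi_T$ is the relative height in $T^*$. By \eqref{e:collar},
\[
\int_{T^*}\log\frac1{\phi_T}\,dV
\approx\int_{B(x,\delta)}\int_0^{\Lambda(y,\delta)}\log\frac{\Lambda(y,\delta)}{h}\,dh\,d\mu(y)
=\int_{B(x,\delta)}\Lambda(y,\delta)\,d\mu(y)\approx V(T^*).
\]
So $G_{T^*}(\phi_T)\gtrsim1$, and therefore
\[
V(T^*)\,G_{T^*}(u)\lesssim V(T^*)\,G_{T^*}(\phi_Tu)\le\int_\Omega\phi_Tu\,dV.
\]
It remains to bound $\sum_T\phi_T(z)$. Generation $k$ contributes at most $L$ nonzero terms. Each equals $r_k=h(z)/\Lambda(\pi(z),\delta_{k-1})$, and there are none unless $r_k\le1$. Since $r_{k+1}\ge2r_k$ by \eqref{e:Lambda}, the sum is at most $2L$.
\end{proof}

\section{A majorant for the Bergman kernel}

We need two known estimates. The first is Kerzman's theorem \cite{Kerzman}, as extended to domains of finite type in \cite{Boas}. The second comes from \cite{Mc89,NRSW} in case (I), from \cite{Fefferman} in case (II), from \cite{Mc94} in case (III) (see also \cite{NPT}), and from \cite{Mc91} in case (IV). A unified account is given in \cite{Mc03}.

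\begin{thm}\label{t:kernel}
For every $\eta>0$, the kernel $K_\Omega(z;\bar w)$ is bounded on the set where $h(z)+h(w)+|z-w|\ge\eta$. If $\eta$ is small, then at all other pairs $z,w\in\Omega$,
\[
|K_\Omega(z;\bar w)|\lesssim\prod_{j=1}^n\tau_j(z,\varepsilon)^{-2},
\qquad\text{where }\varepsilon=h(z)+h(w)+\Delta(z,w).
\]
\end{thm}

\begin{lem}\label{l:dom}
For all $z,w\in\Omega$,
\[
|K_\Omega(z;\bar w)|\lesssim1+\sum_{T\in\mathcal T}\frac{1_T(z)1_T(w)}{V(T^*)}.
\]
\end{lem}

\begin{proof}
By Theorem \ref{t:kernel} we may assume that $h(z)+h(w)+|z-w|<\eta$ for a small constant $\eta$ of our choice. Then $\varepsilon\lesssim\eta$. The point $x=\pi(z)$ satisfies $\Delta(x,z)+\Delta(x,w)\lesssim\varepsilon$. Define $t$ by $\Lambda(x,t)=C_1\varepsilon$, where $C_1$ is a large constant independent of $\eta$. By \eqref{e:Lambda}, $t\le\delta_3$ once $\eta$ is small enough. Lemma \ref{l:tents}(2) and the quasi-triangle inequality give
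\[
z,w\in S:=B^\#(x,t)\subseteq E(z,C_2\varepsilon)
\]
for a constant $C_2$. Theorem \ref{t:kernel} and \eqref{e:doubling} now yield $|K_\Omega(z;\bar w)|\lesssim1/V(S)$. Apply Lemma \ref{l:cover}(1) to $S$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

The first inequality in \eqref{e:main} holds because $|Pf|\le P^+|f|$. For the second we may assume that $[\sigma]_p<\infty$, so that $\sigma$, $\nu$ and $\log\sigma$ are integrable. The map $f\mapsto f\nu$ is an isometry of $L^p(\Omega,\nu)$ onto $L^p(\Omega,\sigma)$. It is therefore enough to bound $\int_\Omega P^+(f\nu)\,g\sigma\,dV$ for $f,g\ge0$ with $\|f\|_{L^p(\Omega,\nu)}=\|g\|_{L^{p'}(\Omega,\sigma)}=1$. By Lemma \ref{l:dom},
\begin{equation}\label{e:form}
\int_\Omega P^+(f\nu)\,g\sigma\,dV\lesssim\int_\Omega f\nu\,dV\int_\Omega g\sigma\,dV
+\sum_{T\in\mathcal T}\frac1{V(T^*)}\int_Tf\nu\,dV\int_Tg\sigma\,dV.
\end{equation}
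By H\"older's inequality, the first term on the right is at most
\[
\nu(\Omega)^{1/p'}\sigma(\Omega)^{1/p}=V(\Omega)\big(\avg{\sigma}_\Omega\avg{\nu}_\Omega^{p-1}\big)^{1/p}.
\]

To estimate the sum, put $u=(\mathcal M_\nu f)(\mathcal M_\sigma g)\,\sigma\nu$. Since $\sigma^{1/p}\nu^{1/p'}=1$, we have $\sigma\nu=\nu^{1/p}\sigma^{1/p'}$. H\"older's inequality and Lemma \ref{l:max} give
\begin{equation}\label{e:u}
\int_\Omega u\,dV\le\|\mathcal M_\nu f\|_{L^p(\Omega,\nu)}\|\mathcal M_\sigma g\|_{L^{p'}(\Omega,\sigma)}\le4L^2pp'.
\end{equation}
Fix $T\in\mathcal T$, and let
\[
a=\frac{\avg{\sigma}_{T^*}}{G_{T^*}(\sigma)},\qquad
b=\frac{\avg{\nu}_{T^*}}{G_{T^*}(\nu)},\qquad
\gamma=\max\Big\{1,\frac1{p-1}\Big\}.
\]
Because $\sigma\nu^{p-1}=1$, we have $ab^{p-1}=\avg{\sigma}_{T^*}\avg{\nu}_{T^*}^{p-1}\le\mathcal B$. As $a,b\ge1$, it follows that
\[
ab\le(ab^{p-1})^\gamma\le\mathcal B^\gamma.
\]
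By the definition of the maximal operators,
\[
\frac{\int_Tf\nu\,dV}{\nu(T^*)}\cdot\frac{\int_Tg\sigma\,dV}{\sigma(T^*)}\cdot\sigma\nu\le u\qquad\text{on }T^*.
\]
Taking the geometric mean of both sides over $T^*$ and rearranging, we obtain
\[
\frac1{V(T^*)}\int_Tf\nu\,dV\int_Tg\sigma\,dV\le ab\,V(T^*)\,G_{T^*}(u)\le\mathcal B^\gamma\,V(T^*)\,G_{T^*}(u).
\]
By Lemma \ref{l:carleman} and \eqref{e:u}, the sum in \eqref{e:form} is $\lesssim pp'\mathcal B^\gamma$. This proves \eqref{e:main}.\qed

\section{Remarks and generalizations}

\begin{rmk}\label{r:p}
The factor $pp'$ in $[\sigma]_p$ carries information only if the constant in \eqref{e:main} is independent of $p$, and the theorem is used in that form in \cite[Section 6]{HWW}. In the dyadic proof as written, a geometric constant is raised to a power of order $\max\{p,p'\}$ at two places: when the hypothesis is transferred to dyadic tents, and when a tent is replaced by its kube. No such loss occurs above, because the hypothesis and Jensen's inequality are applied on the same tent $T^*$.
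\end{rmk}

\begin{rmk}
The constant $\mathcal B$ entered only through the bound for $ab$. So $\mathcal B^\gamma$ may be replaced in \eqref{e:main} by the supremum of $\avg{\sigma}_S\avg{\nu}_S/G_S(\sigma\nu)$ over the tents $S$ of radius at most $\delta_0$. This is the analogue for tents of the mixed constant in \cite[Theorem 1.2]{LM}.
\end{rmk}

\begin{rmk}
The list (I)--(IV) plays no role beyond the facts quoted in Section 2 and Theorem \ref{t:kernel}. The proof applies to any domain and any kernel for which those facts hold.
\end{rmk}

\end{document}
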